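\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\begin{document}

\title[Products of toral eigenfunctions]
{Sharp bilinear estimates for toral eigenfunctions and lattice points in plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bilinear $L^2$ estimate for Laplace eigenfunctions on the standard torus of dimension $d\ge7$. For frequencies $\la\ge\mu$ the constant is $\mu^{(d-5)/2}+\mu^{(d-3)/2}\la^{-1/2}$, with a loss of $\mu^\eps$ when $d=7$ and no loss when $d\ge8$. This gains a factor $\mu^{1/2}$ over the bound given by the sharp bilinear Strichartz estimate for shells. The proof slices the frequencies into plates of unit thickness and applies Kloosterman's circle method, uniformly in the direction of the plate and the radius of the sphere.
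\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $d\ge2$, and let $e_\la,e_\mu$ be $L^2$-normalized Laplace eigenfunctions with frequencies $\la\ge\mu\ge1$. The size of $e_\la e_\mu$ measures the interaction of the two modes, and it is a basic input in the study of nonlinear Schr\"odinger equations on $M$. Burq--G\'erard--Tzvetkov \cite{BGT1,BGT2} showed that the lower frequency alone controls it:
\begin{equation}\label{BGT}
\|e_\la e_\mu\|_{L^2(M)}\ls
\begin{cases}
\mu^{1/4},& d=2,\\
\mu^{1/2}\sqrt{\log 2\mu},& d=3,\\
\mu^{(d-2)/2},& d\ge4.
\end{cases}
\end{equation}
Spherical harmonics show that these powers cannot be lowered on a general manifold.

Guo--Han--Tacy \cite{GHT} extended \eqref{BGT} to $L^p$ norms and to quasimodes, and Miao--Sogge--Xi--Yang \cite{MSXY} gave a Kakeya--Nikodym refinement on surfaces. Deng--Zhang--Zhao \cite{DZZ} removed the logarithm on $S^3$. For the spectral content of such products, see Lu--Sogge--Steinerberger \cite{LSS}.

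We consider the torus $\T^d=\R^d/\Z^d$. An eigenfunction of frequency $\la$, that is, with eigenvalue $4\pi^2\la^2$, is a function with spectrum in
\[
\E_\la=\{\xi\in\Z^d:|\xi|=\la\}.
\]
We always assume that $\la^2$ and $\mu^2$ are positive integers, and we put
\[
B_d(\la,\mu)=\sup\|e_\la e_\mu\|_{L^2(\T^d)},
\]
the supremum being over normalized eigenfunctions with these frequencies.

\begin{problem}\label{prob}
Find the optimal bound for $B_d(\la,\mu)$ in terms of the sizes of $\la$ and $\mu$.
\end{problem}

Zygmund's $L^4$ theorem \cite{Zyg} gives $B_2\ls1$. The diagonal case $\la=\mu$ is the case $p=4$ of Bourgain's discrete restriction conjecture \cite{B93a}, which predicts that
\begin{equation}\label{DR}
\|e_\la\|_{L^p(\T^d)}\ls_\eps\la^{\frac{d-2}2-\frac dp+\eps},\qquad p\ge\tfrac{2d}{d-2}.
\end{equation}
Bourgain--Demeter \cite{BD13,BD15} proved \eqref{DR} for $d\ge4$ and $p\ge\frac{2(d-1)}{d-3}$, and Pezzi \cite{Pez} removed the factor $\la^\eps$ for $d\ge5$ and $p>\frac{2d}{d-4}$. By H\"older's inequality, $B_d\ls_\eps(\la\mu)^{\frac{d-4}4+\eps}$ for $d\ge5$. This settles the case $\la\approx\mu$ up to $\la^\eps$, but the bound grows with the higher frequency.

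The best estimate we know that avoids this growth is due to Wang \cite{Wang}. For $d\ge6$ he proved an essentially sharp bilinear Strichartz estimate for data with spectrum in unit shells, improving for such data on Fan--Staffilani--Wang--Wilson \cite{FSWW}. For eigenfunctions it reads
\begin{equation}\label{wang}
B_d(\la,\mu)\ls_\eps\mu^\eps\big(\mu^{\frac{d-4}2}+\mu^{\frac{d-2}2}\la^{-\frac12}\big).
\end{equation}

Our main result lowers \eqref{wang} by a factor $\mu^{1/2}$ and solves Problem \ref{prob} for $d\ge7$.

\begin{theorem}\label{thm1}
Let $1\le\mu\le\la$.

\emph{(i)} If $d\ge8$, then
\begin{equation}\label{main}
B_d(\la,\mu)\ls\mu^{\frac{d-5}2}+\mu^{\frac{d-3}2}\la^{-\frac12}.
\end{equation}

\emph{(ii)} If $d=7$, then \eqref{main} holds with an extra factor $C_\eps\mu^\eps$, for every $\eps>0$.

\emph{(iii)} If $d=6$, then $B_6(\la,\mu)\ls_\eps\mu^\eps\big(\mu^{\frac34}+\mu^{\frac32}\la^{-\frac12}\big)$.

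\emph{(iv)} If $d\ge6$, then the reverse of \eqref{main} holds whenever $\la\le\mu^2$, and also whenever $\la^2-\mu^2$ is a perfect square.
\end{theorem}

For a given $\mu$, every closed interval of length one in $[\mu,\infty)$ contains a $\la$ for which $\la^2-\mu^2$ is a square. Thus \eqref{main} is attained at all scales. The two terms in it exchange roles at $\la=\mu^2$.

We deduce Theorem \ref{thm1} from a linear estimate. A \emph{plate of size} $N\ge1$ is a set
\[
\Pi=\{y\in\R^d:|y-c|\le N,\ |(y-c)\cdot\omega|\le1\},\qquad c\in\R^d,\quad |\omega|=1.
\]
Let $D_p(N)$ be the least constant such that $\|F\|_p\le D_p(N)\|F\|_2$ whenever the spectrum of $F$ lies in $\E_R\cap\Pi$ for some radius $R$ and some plate $\Pi$ of size $N$. There is no restriction on $R$, and $\omega$ need not be rational.

\begin{theorem}\label{thm2}
\emph{(i)} If $d\ge6$ and $\frac{2(d-3)}{d-5}\le p<\infty$, then
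\[
D_p(N)\ls_\eps N^{\frac{d-3}2-\frac{d-1}p+\eps}.
\]

\emph{(ii)} If $d\ge7$ and $2+\frac8{2d-11}<p<\infty$, then
\[
D_p(N)\approx N^{\frac{d-3}2-\frac{d-1}p}.
\]
\end{theorem}

The exponent is that of \eqref{DR} on $\T^{d-1}$. In these ranges, an arbitrary plate is therefore no worse than a coordinate hyperplane.

Several ingredients of the proof come from earlier work. The decomposition into strips is the one used for bilinear Strichartz estimates by Herr--Tataru--Tzvetkov \cite{HTT} and in \cite{FSWW,Wang}. The combination of level sets, Kloosterman sums and decoupling follows \cite{B93a,BD13,BD15}, and the use of a truncated divisor function to avoid $\eps$-losses is Bourgain's \cite{B89,B93b}. Zhang--Zhu \cite{ZZ} bounded the number of points of $\E_\la$ in a band of any direction by integrating the spherical multiplier of \cite{MSW,Mag} along a segment and counting the nearby rational points. We use the same count of rational points, and we adapt their differencing argument for lattice points near a line to a congruence. Our contribution is an $L^p$ estimate on plates whose constant depends on neither the direction nor the radius.

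We do not solve Problem \ref{prob} in dimensions $3\le d\le5$, and for $d=6$ our bound matches the examples only when $\la\le\mu^{3/2}$. For $d=5$, the estimate \eqref{main} would imply \eqref{DR} at the critical exponent on $\T^4$. See Remark \ref{rem}.

\subsection{Paper structure}
Section \ref{sec2} gives the lower bounds and reduces the bilinear estimate to plates. Section \ref{sec3} contains two geometric lemmas on lattice points. Section \ref{sec4} decomposes the spherical multiplier on a plate. Section \ref{sec5} proves Theorem \ref{thm2} and parts (i) and (ii) of Theorem \ref{thm1}. Section \ref{sec6} treats dimension six and records two consequences.

\subsection{Notation}
We write $X\ls Y$ if $X\le CY$ with $C$ depending only on $d$, $p$ and any subscripts, and $X\approx Y$ if also $Y\ls X$. We put $e(t)=e^{2\pi it}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\T^d)}$. Given a unit vector $\omega$, the component of $y$ orthogonal to $\omega$ is $y^\perp$. A starred sum runs over reduced residues $a$ modulo $q$, and $\bar a$ is the inverse of $a$. The number of positive divisors of $\ell\ne0$ is $\tau(\ell)$, and $\tau_Y(\ell)$ counts those which are at most $Y$.

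\section{Preliminaries}\label{sec2}

We use two known results. The first is the classical estimate
\begin{equation}\label{rd}
\#\E_\la\approx\la^{d-2},\qquad d\ge5;
\end{equation}
see \cite{Gro}. The second follows from the $\ell^2$ decoupling theorem and periodicity \cite[Theorem 2.2]{BD15}: if $R\ge1$ and $F$ has spectrum in $\E_R$, then
\begin{equation}\label{dec}
\|F\|_{p_c}\ls_\eps R^\eps\|F\|_2,\qquad p_c=2+\frac4{d-1}.
\end{equation}

\subsection{Lower bounds}
If $P\subset\Z^d$ is nonempty and has diameter at most $2\mu$, then
\begin{equation}\label{peak}
\Big|\sum_{\xi\in P}e(\xi\cdot x)\Big|\ge\frac{\#P}2\qquad\text{for }|x|\le\frac1{20\mu}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(iv)]
Let $P\subset\E_\la$ be such a set. Take $e_\la$ and $e_\mu$ with constant coefficients on $P$ and on $\E_\mu$ respectively. By \eqref{peak} and \eqref{rd},
\[
B_d(\la,\mu)^2\gs\mu^{-d}\,\#P\,\#\E_\mu\gs\mu^{-2}\,\#P.
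\]
The sphere of radius $\la$ is covered by $O((\la/\mu)^{d-1})$ balls of radius $\mu$. By \eqref{rd}, one of them contains $\gs\mu^{d-1}/\la$ points of $\E_\la$. Hence $B_d^2\gs\mu^{d-3}/\la$ for all $\la\ge\mu$, which suffices when $\la\le\mu^2$.

If $\la^2=\mu^2+k^2$, we may also take $P=\{(\eta,k):\eta\in\Z^{d-1},\ |\eta|=\mu\}$. This set has $\gs\mu^{d-3}$ points since $d-1\ge5$, and so $B_d^2\gs\mu^{d-5}$.
\end{proof}

Similarly, let $F$ have constant coefficients on $\{(\eta,0):\eta\in\Z^{d-1},\ |\eta|=\lfloor N\rfloor\}$. This set lies in a plate of size $N$, and $F$ does not depend on $x_d$. Applying \eqref{peak} on $\T^{d-1}$ gives
\begin{equation}\label{Dlower}
D_p(N)\gs N^{\frac{d-3}2-\frac{d-1}p},\qquad d\ge6.
\end{equation}

\subsection{Reduction to plates}

\begin{proposition}\label{red}
For $1\le\mu\le\la$ we have
\[
B_d(\la,\mu)\ls\Big(1+\frac{\mu^2}\la\Big)^{1/2}D_4(d\mu)^2.
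\]
\end{proposition}

\begin{proof}
Let $f$ and $g$ have spectrum in $\E_\la$ and $\E_\mu$. Tile $\R^d$ by cubes $Q$ of side $\mu$, and let $f_Q$ be the part of $f$ with frequencies in $Q$. The spectra of the products $f_Qg$ have bounded overlap, so $\|fg\|_2^2\ls\sum_Q\|f_Qg\|_2^2$. We may therefore assume that $f=f_Q$.

Fix $\xi_0\in\E_\la\cap Q$ and let $\omega=\xi_0/\la$. Every $\xi\in\E_\la\cap Q$ satisfies
\begin{equation}\label{flat}
|(\xi-\xi_0)\cdot\omega|=\frac{|\xi-\xi_0|^2}{2\la}\le\frac{d\mu^2}{2\la}.
\end{equation}
For $j\in\Z$, let $f_j$ and $g_j$ be the parts of $f$ and $g$ with frequencies in the slab $j\le\xi\cdot\omega<j+1$. Each has spectrum in a plate of size $d\mu$. By \eqref{flat}, the number $J$ of nonzero $f_j$ is $O(1+\mu^2/\la)$. The function $\sum_if_ig_{k-i}$ has spectrum in $k\le\xi\cdot\omega<k+2$. Hence
\[
\|fg\|_2^2\le2\sum_k\Big\|\sum_if_ig_{k-i}\Big\|_2^2
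\le2J\sum_{i,j}\|f_i\|_4^2\|g_j\|_4^2
\le2J\,D_4(d\mu)^4\|f\|_2^2\|g\|_2^2.\qedhere
\]
\end{proof}

\section{Lattice points in caps and tubes}\label{sec3}

Both \eqref{dec} and the divisor bound lose a small power of the radius $R$. The first lemma turns this into a small power of $N$.

\begin{lemma}\label{recenter}
Let $N\ge1$, and let $P\subset\E_R$ have at least two points and diameter at most $2N$. Then there is $z\in\Z^d$ such that $P-z\subset\E_{R'}$ with $1\le R'\ls N^{d+1}$.
\end{lemma}

\begin{proof}
Fix $\xi_0\in P$. Then
\begin{equation}\label{lin}
2\xi_0\cdot\eta=-|\eta|^2\qquad\text{for all }\eta\in P-\xi_0.
\end{equation}
Let $V$ be the span of $P-\xi_0$, and choose a basis $\eta_1,\dots,\eta_r$ of $V$ from this set. Its Gram determinant is a positive integer, so the vectors of the dual basis of $V$ have length $O(N^{r-1})$. By \eqref{lin}, the orthogonal projection of $\xi_0$ to $V$ has length $O(N^{r+1})$.

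By Cramer's rule, $V^\perp$ is spanned by integer vectors of length $O(N^r)$. Hence some $z\in\Z^d\cap V^\perp$ lies within $O(N^r)$ of the projection of $\xi_0$ to $V^\perp$. Then $R'=|\xi_0-z|\ls N^{d+1}$. Since \eqref{lin} remains true with $\xi_0-z$ in place of $\xi_0$, we have $P-z\subset\E_{R'}$. Finally, $R'\ne0$ because $P$ has two points.
\end{proof}

A \emph{tube of length} $L\ge1$ is a rectangular box of dimensions $L\times1\times\dots\times1$, in any position. By comparing volumes, it contains $O(L)$ lattice points. The next lemma is a version for congruences of the case $q=1$ of \cite[Proposition 3.5]{ZZ}, and it has the same differencing proof.

\begin{lemma}\label{tube}
Let $\delta$ be a positive integer and let $\mathcal T$ be a tube of length $L\ge\delta^{1/2}$. Then
\[
\#\{m\in\Z^d\cap\mathcal T:\ |m|^2\equiv0\bmod\delta\}\ls L\delta^{-1/4}.
\]
\end{lemma}

\begin{proof}
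After subdividing $\mathcal T$ we may assume that $L=\delta^{1/2}$. Let $\omega$ be the direction of $\mathcal T$, and let $P$ be the set to be counted. We must show that $\#P\ls L^{1/2}$. Write
\[
(\#P)^2=\sum_v\#P_v,\qquad P_v=\{m\in P:m+v\in P\}.
\]
Only vectors $v\in\Z^d$ with $|v\cdot\omega|\le L$ and $|v^\perp|\le\sqrt d$ contribute, and there are $O(L)$ of these. Among them, $O(1)$ satisfy $|v\cdot\omega|\le1$, and they contribute $O(\#P)$.

Suppose that $|v\cdot\omega|>1$. For $m\in P_v$ we have $2m\cdot v\equiv-|v|^2\bmod\delta$. As $m$ ranges over $\mathcal T$, the number $m\cdot v$ stays in an interval of length at most $L^2+d\ls\delta$. Thus $m\cdot v$ takes $O(1)$ values on $P_v$. If $m,m'\in P_v$ give the same value, then
\[
|(m-m')\cdot\omega|\,|v\cdot\omega|=|(m-m')^\perp\cdot v^\perp|\le d,
\]
so $|m-m'|\ls1$. It follows that $\#P_v\ls1$. We conclude that $(\#P)^2\ls\#P+L$.
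\end{proof}

\section{The spherical multiplier on a plate}\label{sec4}

In this section $d\ge6$, $N$ is a positive integer, and $\Pi$ is a plate of size $N$ with center $c$ and normal $\omega$. We majorize $\Pi$ by the Gaussian
\begin{equation}\label{W}
W(y)=\exp\Big(-\pi\big((y-c)\cdot\omega\big)^2-\pi N^{-2}|(y-c)^\perp|^2\Big).
\end{equation}
It satisfies $0<W\le1$ everywhere and $W\ge e^{-2\pi}$ on $\Pi$. For $n\in\Z$, put
\[
K_n(x)=\sum_{|\xi|^2=n}W(\xi)e(\xi\cdot x),\qquad
\theta(t,x)=\sum_{\xi\in\Z^d}W(\xi)e\big(t(|\xi|^2-n)+\xi\cdot x\big).
\]
Then $K_n(x)=\int_0^1\theta(t,x)\,dt$.

We use the Farey dissection of order $N$; see \cite[Chapter 20]{IK}. The arc of a reduced fraction $a/q$ with $q\le N$ consists of the points $a/q+\beta$ with $-1/(qb_+)\le\beta\le1/(qb_-)$, where $b_\pm$ is the integer in $(N,N+q]$ congruent to $\pm\bar a$ modulo $q$. Therefore
\begin{equation}\label{farey}
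K_n(x)=\sum_{q\le N}\int_{|\beta|\le\frac1{qN}}\ \sumstar_{\bar a\in I(q,\beta)}\theta(a/q+\beta,x)\,d\beta.
\end{equation}
Here $I(q,\beta)$ is an interval of residues modulo $q$, and it contains every residue when $|\beta|\le1/(2qN)$.

\subsection{Exponential sums}
Write $q=q_1q_2$, where $q_1$ is the product of the odd primes that divide $q$ exactly once. Then $q_2$ is a squarefull number or twice one. Every squarefull number has the form $u^2v^3$, so the sum of $q_2^{-1/2}$ over the possible values $q_2\le X$ is $O(\log2X)$. Consequently, for $n\ge1$,
\begin{equation}\label{avg}
\sum_{q\le X}q_2^{1/2}\ls X\log2X,\qquad
\sum_{q\le X}q_2^{1/2}(q_1,n)^{1/2}\ls\tau(n)X\log2X.
\end{equation}
For the second bound, use $(q_1,n)^{1/2}\le\sum_{\delta\mid(q_1,n)}\delta^{1/2}$.

For $m\in\Z^d$ and $k\in\Z$, define
\[
G_q(a,m)=\sum_{r\in(\Z/q\Z)^d}e\Big(\frac{a|r|^2+m\cdot r}q\Big),\qquad
S_q(m,k)=\sumstar_aG_q(a,m)\,e\Big(\frac{k\bar a-an}q\Big).
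\]
Recall that $|G_q(a,m)|\le(2,q)^{d/2}q^{d/2}$ when $(a,q)=1$.

\begin{lemma}\label{kloos}
We have
\[
|S_q(m,k)|\ls\tau(q)\,q^{\frac{d+1}2}q_2^{1/2}\,(q_1,n,|m|^2-4k)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $S_q$ is a product of sums of the same shape with moduli $q_2$ and $p\mid q_1$, in which the whole phase is multiplied by a unit $u$. The bound for Gauss sums shows that the factor with modulus $q_2$ is $O(q_2^{d/2+1})$. For $p\mid q_1$, completing the square shows that the factor has absolute value
\[
p^{d/2}\,\bigg|\sumstar_{a\bmod p}\Big(\frac ap\Big)^d
e\Big(\frac{-u\big(an+\overline{4a}\,(|m|^2-4k)\big)}p\Big)\bigg|.
\]
This is a Kloosterman sum if $d$ is even and a Sali\'e sum if $d$ is odd. In either case the sum is at most $2p^{1/2}(p,n,|m|^2-4k)^{1/2}$, by the theorems of Weil and Sali\'e \cite[Chapters 11 and 12]{IK}.
\end{proof}

Put $Z(\beta)=N^{d-1}(1+N^2|\beta|)^{-(d-1)/2}$.

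\begin{lemma}\label{theta}
Let $q\le N$ and $|\beta|\le1/(qN)$, and let $I$ be an interval of residues modulo $q$. Uniformly in $x$, $n$, $c$ and $\omega$,
\begin{align}
\sumstar_a|\theta(a/q+\beta,x)|&\ls q^{2-\frac d2}Z(\beta),\label{T1}\\
\Big|\sumstar_{\bar a\in I}\theta(a/q+\beta,x)\Big|&\ls_\eps q^{\frac{3-d}2+\eps}q_2^{1/2}(q_1,n)^{1/2}Z(\beta),\label{T2}\\
\Big|\sumstar_a\theta(a/q+\beta,x)\Big|&\ls_\eps q^{\frac{3-d}2+\frac14+\eps}q_2^{1/2}Z(\beta).\label{T3}
\end{align}
\end{lemma}

\begin{proof}
Poisson summation in each residue class modulo $q$ gives
\[
\theta(a/q+\beta,x)=q^{-d}e(-an/q)\sum_{m\in\Z^d}G_q(a,m)J(m),
\]
where
\[
J(m)=\int_{\R^d}W(y)\,e\big(\beta(|y|^2-n)+(x-m/q)\cdot y\big)\,dy
\]
does not depend on $a$. In orthonormal coordinates centered at $c$ with first axis $\omega$, the integral factors. For each factor we use
\begin{equation}\label{gauss}
\Big|\int_\R e^{-\pi s^2/L^2}e(\beta s^2+zs)\,ds\Big|
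=\frac L{(1+4\beta^2L^4)^{1/4}}\exp\Big(-\frac{\pi L^2z^2}{1+4\beta^2L^4}\Big),
\end{equation}
once with $L=1$ and $d-1$ times with $L=N$. Our assumptions give $1+4\beta^2\le5$ and $N^2/(1+4\beta^2N^4)\ge q^2/5$. With $y_0=q(x+2\beta c)$, we obtain
\[
|J(m)|\ls Z(\beta)\exp\Big(-\frac\pi{5q^2}\big((m-y_0)\cdot\omega\big)^2-\frac\pi5|(m-y_0)^\perp|^2\Big).
\]
Tile $\R^d$ by tubes of length $q$ and direction $\omega$. The suprema of the last exponential over these tubes have bounded sum. Counting lattice points in each tube, first trivially and then by Lemma \ref{tube}, we get
\begin{equation}\label{Jsum}
\sum_m|J(m)|\ls qZ(\beta),\qquad
\sum_{m:\ \delta\mid|m|^2}|J(m)|\ls q\delta^{-1/4}Z(\beta)\quad\text{for }\delta\mid q.
\end{equation}

The first bound and the estimate for $G_q$ give \eqref{T1}. For \eqref{T2}, expand $1_I(\bar a)=\sum_{k\bmod q}\gamma_ke(k\bar a/q)$, where $\sum_k|\gamma_k|\ls\log2q$. The sum in \eqref{T2} becomes $q^{-d}\sum_k\gamma_k\sum_mS_q(m,k)J(m)$, and we apply Lemma \ref{kloos} and the first bound in \eqref{Jsum}. The sum in \eqref{T3} equals $q^{-d}\sum_mS_q(m,0)J(m)$. Here we apply Lemma \ref{kloos} together with
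\[
\sum_m(q_1,|m|^2)^{1/2}|J(m)|\le\sum_{\delta\mid q}\delta^{1/2}\sum_{m:\ \delta\mid|m|^2}|J(m)|\ls\tau(q)q^{5/4}Z(\beta).\qedhere
\]
\end{proof}

Since $\int Z(\beta)\,d\beta\ls N^{d-3}$, the formula \eqref{farey} and the bound \eqref{T1} show that, for every $n\in\Z$,
\begin{equation}\label{count}
\#\{\xi\in\Z^d\cap\Pi:|\xi|^2=n\}\ls K_n(0)\ls
\begin{cases}
N^3\log2N,&d=6,\\
N^{d-3},&d\ge7.
\end{cases}
\end{equation}
For bands on a sphere of radius $N$, this bound with a factor $N^\eps$ is contained in \cite[Proposition 4.7]{ZZ}.

\subsection{Decomposition of the multiplier}
Set
\[
\sigma_d=\frac{d-5}2-\frac14=\frac{2d-11}4.
\]

\begin{proposition}\label{decomp}
Let $1\le n\ls N^{2d+2}$, let $1\le Y\le N$, and let $\eps>0$ be small.

\emph{(a)} If $d\ge6$, we can write $K_n=K'+K''$ with
\[
\|\widehat{K'}\|_{\ell^\infty}\ls_\eps N^{-2+\eps}Y,\qquad
\|K''\|_\infty\ls_\eps N^{d-3+\eps}Y^{-\frac{d-5}2}.
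\]

\emph{(b)} If $d\ge7$, we can write $K_n=K'+K''$ with
\[
\|\widehat{K'}\|_{\ell^\infty}\ls_\eps N^{-2}Y^{1+\eps},\qquad
\|K''\|_\infty\ls_\eps N^{d-3}Y^{-\sigma_d+\eps}.
\]
\end{proposition}

\begin{proof}
Fix an even function $\phi\in C_0^\infty((-\frac14,\frac14))$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac18,\frac18]$. Define
\[
U(x)=\sum_{q\le Y}\int\phi\Big(\frac{qN^2\beta}Y\Big)\sumstar_a\theta(a/q+\beta,x)\,d\beta,\qquad E=K_n-U.
\]

\emph{Step 1: the size of $E$.} On the support of the cutoff we have $|\beta|\le1/(4qN)$, so $I(q,\beta)$ contains every residue. Hence $E$ is given by \eqref{farey} with an additional weight between $0$ and $1$ that does not depend on $a$. This weight vanishes outside
\[
\mathcal R_q(Y)=\{\beta:q(1+N^2|\beta|)\ge Y/8\},
\]
and
\begin{equation}\label{tail}
\int_{\mathcal R_q(Y)}Z(\beta)\,d\beta\ls N^{d-3}\Big(\frac q{\max(q,Y)}\Big)^{\frac{d-3}2}.
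\end{equation}
We use \eqref{T2}, sum dyadically in $q$ by \eqref{avg}, and note that $\tau(n)\ls_\eps N^\eps$. After renaming $\eps$, this gives
\begin{equation}\label{E1}
\|E\|_\infty\ls_\eps N^{d-3}\sum_{q\le N}\frac{q^{\eps/4}q_2^{1/2}(q_1,n)^{1/2}}{\max(q,Y)^{(d-3)/2}}
\ls_\eps N^{d-3+\eps}Y^{-\frac{d-5}2}.
\end{equation}

For a bound without $N^\eps$, we split the range of $\beta$. When $|\beta|\le1/(2qN)$ the sum over $a$ is complete. By \eqref{T3}, \eqref{tail} and \eqref{avg}, this range contributes
\[
\ls_\eps N^{d-3}\sum_{q\le N}\frac{q^{\frac14+\frac\eps2}q_2^{1/2}}{\max(q,Y)^{(d-3)/2}}\ls_\eps N^{d-3}Y^{-\sigma_d+\eps}.
\]
When $|\beta|>1/(2qN)$ we have $\beta\in\mathcal R_q(N)$. The computation \eqref{E1}, with $N$ in place of $Y$ and with $\eps=\frac14$, bounds this contribution by $O(N^{d-3-\sigma_d})$. Since $Y\le N$, we obtain
\begin{equation}\label{E2}
\|E\|_\infty\ls_\eps N^{d-3}Y^{-\sigma_d+\eps}.
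\end{equation}

\emph{Step 2: the Fourier coefficients of $U$.} Let $c_q(\ell)$ be Ramanujan's sum. Then $\widehat U(\xi)=W(\xi)A(|\xi|^2-n)$, where
\[
A(\ell)=\frac Y{N^2}\sum_{q\le Y}\frac{c_q(\ell)}q\,\widehat\phi\Big(\frac{Y\ell}{qN^2}\Big).
\]
In particular $0\le A(0)\le\frac12$. For $\ell\ne0$ we have $|c_q(\ell)|\le(q,\ell)$ and $\sum_{q\le Y}(q,\ell)/q\ls\tau_Y(\ell)\log2Y$. As $Y/q\ge1$, the decay of $\widehat\phi$ gives
\begin{equation}\label{A}
|A(\ell)|\ls\frac{Y\log2Y}{N^2}\,\tau_Y(\ell)\Big(1+\frac{|\ell|}{N^2}\Big)^{-2},\qquad\ell\ne0.
\end{equation}
Let $U^\circ$ be the part of $U$ with frequencies $|\xi|^2\ne n$. Then $U=A(0)K_n+U^\circ$, so
\begin{equation}\label{split}
K_n=(1-A(0))^{-1}(U^\circ+E).
\end{equation}
Part (a) now follows from \eqref{E1}, \eqref{A} and the divisor bound.

\emph{Step 3: frequencies with many divisors.} Let $d\ge7$. Call $\ell\ne0$ \emph{bad} if $\tau_Y(\ell)>Y^{\eps/2}$, and let $U^{\rm bad}$ be the part of $U^\circ$ on which $|\xi|^2-n$ is bad. By \eqref{A}, the Fourier coefficients of $U^\circ-U^{\rm bad}$ are $O_\eps(N^{-2}Y^{1+\eps})$.

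For any $k\ge1$, the sum of $(1+|\ell|/N^2)^{-2}$ over the nonzero multiples $\ell$ of $k$ is at most $2N^2/k$. Hence, for each positive integer $b$,
\[
\sum_{\ell\ne0}\tau_Y(\ell)^b\Big(1+\frac{|\ell|}{N^2}\Big)^{-2}
\le\sum_{k_1,\dots,k_b\le Y}\frac{2N^2}{\operatorname{lcm}(k_1,\dots,k_b)}
\le2N^2\sum_{k\le Y^b}\frac{\tau(k)^b}k\ls_bN^2Y.
\]
We combine this with \eqref{A} and with \eqref{count}, applied to $n+\ell$, to get
\[
\|U^{\rm bad}\|_\infty\le\sum_{\ell\text{ bad}}|A(\ell)|\,K_{n+\ell}(0)\ls_bN^{d-3}Y^{3-\eps(b-1)/2}.
\]
For large $b$ this is $O_\eps(N^{d-3}Y^{-\sigma_d})$. Part (b) follows from \eqref{split} and \eqref{E2}, with $U^{\rm bad}$ included in $K''$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound is \eqref{Dlower}. For the upper bounds we may assume that $N$ is an integer. Let $\|F\|_2=1$, and suppose that the spectrum $P$ of $F$ lies in $\E_R\cap\Pi$ and has at least two points. Multiplying $F$ by a character translates $P$ and $\Pi$ and leaves $|F|$ unchanged. By Lemma \ref{recenter}, we may thus assume that $n=R^2\ls N^{2d+2}$.

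For $\alpha>0$, let $\Omega_\alpha=\{|F|>\alpha\}$ and $u=1_{\Omega_\alpha}F/|F|$. By Cauchy--Schwarz and the positivity of $W$,
\[
\alpha^2|\Omega_\alpha|^2\le\sum_{\xi\in P}|\widehat u(\xi)|^2\le e^{2\pi}\langle K_n*u,u\rangle.
\]
For any decomposition $K_n=K'+K''$, it follows that
\begin{equation}\label{level}
\alpha^2|\Omega_\alpha|\le e^{2\pi}\big(\|\widehat{K'}\|_{\ell^\infty}+\|K''\|_\infty|\Omega_\alpha|\big).
\end{equation}

We treat the two parts together. By Proposition \ref{decomp} and \eqref{count}, for every $Y\in[1,N]$ we have
\[
\|\widehat{K'}\|_{\ell^\infty}\le C_1N^{-2}Y^\kappa,\qquad
\|K''\|_\infty\le C_1N^{d-3}Y^{-\sigma},\qquad
\|F\|_\infty^2\le\#P\le C_1N^{d-3},
\]
where $C_1\ge1$ and the parameters are as follows.
\begin{itemize}
\item In part (i), $\kappa=1$, $\sigma=\frac{d-5}2$ and $C_1=C_\eps N^\eps$. The hypothesis says that $p\ge2+2\kappa/\sigma$.
\item In part (ii), $\kappa=1+\eps$, $\sigma=\sigma_d-\eps$ and $C_1=C_\eps$. Since $p>2+2/\sigma_d$, we can fix $\eps$ so small that $p>2+2\kappa/\sigma$.
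\end{itemize}
Put $H=2e^{2\pi}C_1N^{d-3}$ and $\alpha_0^2=HN^{-\sigma}$. The set $\Omega_\alpha$ is empty when $\alpha^2\ge H$.

\emph{Large values.} For $\alpha_0^2\le\alpha^2\le H$, choose $Y=(H/\alpha^2)^{1/\sigma}\in[1,N]$. The last term in \eqref{level} is then at most half of the left side, and we get
\[
|\Omega_\alpha|\le N^{1-d}(H/\alpha^2)^{1+\kappa/\sigma}.
\]
Therefore
\begin{equation}\label{high}
\int_{\alpha_0}^\infty\alpha^{p-1}|\Omega_\alpha|\,d\alpha\ls H^{p/2}N^{1-d}
\end{equation}
in part (ii). In part (i) the same holds with an additional factor $\log2N$.

\emph{Small values.} By \eqref{dec} and $R\ls N^{d+1}$, we have $|\Omega_\alpha|\ls_{\eps'}N^{\eps'}\alpha^{-p_c}$ for every $\eps'>0$. Since $p>p_c$,
\[
\int_0^{\alpha_0}\alpha^{p-1}|\Omega_\alpha|\,d\alpha\ls_{\eps'}N^{\eps'}\alpha_0^{p-p_c}.
\]
Now $\alpha_0^p\le H^{p/2}N^{-\sigma-1}$, because $p\ge2+2/\sigma$. Also $\alpha_0^2\ge N^{d-3-\sigma}$. Hence
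\begin{equation}\label{low}
\alpha_0^{p-p_c}\le H^{p/2}N^{1-d}\cdot N^{1-\frac{2(d-3-\sigma)}{d-1}}.
\end{equation}
In part (i) the last factor equals $1$. In part (ii) we have $d-3-\sigma\ge\frac{d-1}2+\frac14$, so the last factor is at most $N^{-1/(2d-2)}$, which absorbs $N^{\eps'}$.

By \eqref{high} and \eqref{low}, we have $\|F\|_p^p\ls N^{\frac{p(d-3)}2-(d-1)}$ in part (ii). In part (i) the same bound holds up to an arbitrarily small power of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i) and (ii)]
If $d\ge8$, then $2+\frac8{2d-11}\le\frac{18}5<4$, and Theorem \ref{thm2}(ii) gives $D_4(N)^2\ls N^{(d-5)/2}$. If $d=7$, then $\frac{2(d-3)}{d-5}=4$, and Theorem \ref{thm2}(i) gives the same bound with a factor $C_\eps N^\eps$. It remains to apply Proposition \ref{red}.
\end{proof}

\section{Further results and low dimensions}\label{sec6}

\subsection{Dimension six}
For $d=6$ the exponent $4$ lies outside the range of Theorem \ref{thm2}, and it is better to use thicker plates.

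\begin{proposition}\label{six}
Let $d=6$, let $N$ be a positive integer, and let $1\le w\le N$. If $F$ has spectrum in
\[
\E_R\cap\{y:|y-c|\le N,\ |(y-c)\cdot\omega|\le w\},
\]
then $\|F\|_4^4\ls_\eps N^\eps(N^{3/2}+Nw)\|F\|_2^4$.
\end{proposition}

\begin{proof}
As before, we assume that $\|F\|_2=1$ and $n=R^2\ls N^{14}$. In \eqref{W}, replace $((y-c)\cdot\omega)^2$ by $w^{-2}((y-c)\cdot\omega)^2$.

In the proof of Lemma \ref{theta} we now use \eqref{gauss} with $L=w$ in the direction $\omega$. The amplitude is at most $w$, and $(1+4\beta^2w^4)/w^2\le w^{-2}+4q^{-2}$. We may thus tile by tubes of length $1+q/w$, which gives $\sum_m|J(m)|\ls(q+w)Z(\beta)$. So \eqref{T2} holds with an additional factor $1+w/q$. Inserting this factor in \eqref{E1}, and leaving Step 2 unchanged, we obtain $K_n=K'+K''$ with
\[
\|\widehat{K'}\|_{\ell^\infty}\le C_1N^{-2}Y,\qquad
\|K''\|_\infty\le C_1N^3\big(Y^{-1/2}+wY^{-3/2}\big),\qquad C_1=C_\eps N^\eps.
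\]
The spectrum of $F$ is covered by $O(w)$ plates of size $O(N)$. By \eqref{count}, we may therefore also assume that $\|F\|_\infty^2\le C_1N^3w$.

Put $H=4e^{2\pi}C_1N^3$ and $\alpha_0^2=HN^{-1/2}$. For $\alpha_0^2\le\alpha^2\le Hw$, choose
\[
Y=\max\big\{(H/\alpha^2)^2,\ (Hw/\alpha^2)^{2/3}\big\}\in[1,N].
\]
Then \eqref{level} gives $|\Omega_\alpha|\ls C_1N^{-2}\alpha^{-2}Y$. Hence
\[
\int_{\alpha_0}^{\infty}\alpha^3|\Omega_\alpha|\,d\alpha\ls C_1N^{-2}\big(HN^{1/2}+Hw\big)\ls C_1^2\big(N^{3/2}+Nw\big).
\]
By \eqref{dec} with $p_c=\frac{14}5$, the range $\alpha\le\alpha_0$ contributes $\ls_\eps N^\eps\alpha_0^{6/5}\ls_\eps N^{3/2+2\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Repeat the proof of Proposition \ref{red} with slabs of thickness $w=1+\mu^2/\la$. By \eqref{flat}, only $O(1)$ of the functions $f_j$ are then nonzero. Proposition \ref{six} with $N=\lceil6\mu\rceil$ gives $B_6(\la,\mu)^2\ls_\eps\mu^\eps(\mu^{3/2}+\mu^3/\la)$.
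\end{proof}

\subsection{Multilinear estimates and additive energy}

\begin{corollary}
Let $d\ge8$.

\emph{(i)} If $k\ge2$ and $\la_1\ge\dots\ge\la_k\ge1$, then normalized eigenfunctions satisfy
\[
\|e_{\la_1}\cdots e_{\la_k}\|_2\ls_k
\Big(\la_2^{\frac{d-5}2}+\la_2^{\frac{d-3}2}\la_1^{-\frac12}\Big)\prod_{j=3}^k\la_j^{\frac{d-2}2}.
\]
This is attained, up to a constant, whenever $(\la_1,\la_2)$ is as in Theorem \ref{thm1}\emph{(iv)}.

\emph{(ii)} If $\mu\le\la$, $P\subset\E_\la$ and $P'\subset\E_\mu$, then
\[
\#\{(\xi_1,\xi_2,\eta_1,\eta_2)\in P^2\times P'^2:\xi_1+\eta_1=\xi_2+\eta_2\}
\ls\Big(\mu^{d-5}+\frac{\mu^{d-3}}\la\Big)\#P\,\#P'.
\]
\end{corollary}

\begin{proof}
For (i), combine \eqref{main} with the bound $\|e_{\la_j}\|_\infty\ls\la_j^{(d-2)/2}$ for $j\ge3$, which follows from \eqref{rd}. For sharpness, take the examples of Section \ref{sec2} for the first two factors and constant coefficients on $\E_{\la_j}$ for the others. All factors then satisfy \eqref{peak} with $\mu=\la_2$. For (ii), apply \eqref{main} to the functions whose Fourier coefficients are $1_P$ and $1_{P'}$.
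\end{proof}

\begin{remark}\label{rem}
{\rm
Let $F$ be a normalized eigenfunction of frequency $\mu$ on $\T^{d-1}$, and write $x=(x',x_d)$. The functions $F(x')e(kx_d)$ and $F(x')$ show that
\[
B_d\big(\sqrt{\mu^2+k^2},\mu\big)\ge\|F\|_{L^4(\T^{d-1})}^2\qquad\text{for all }k\in\Z.
\]
Letting $k\to\infty$, we see that \eqref{main} for $d=5$, even with a factor $\mu^\eps$, would imply \eqref{DR} on $\T^4$ at $p=4$. To our knowledge that estimate is open.

For $d=6$ the same example recovers only the known case $p=4$ of \eqref{DR} on $\T^5$, and we expect \eqref{main} to hold up to $\mu^\eps$. Our argument stops short because Proposition \ref{decomp} gives no better than $\|K''\|_\infty\ls_\eps N^{5/2+\eps}$. To improve this one would need cancellation in the sum over $m$ in Lemma \ref{theta}, in addition to the cancellation in $a$.
}
\end{remark}

\end{document}
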